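\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[final]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\mbc}{{\mathbb C}}
\newcommand{\mbe}{{\mathbb E}}
\newcommand{\mbr}{{\mathbb R}}
\newcommand{\mcf}{{\mathcal F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert_2}

\begin{document}

\title[The Large-$N$ Limit of Planar Yang-Mills]
{The Large-$N$ Limit of Planar Yang-Mills, One Arc at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Anshelevich and Sengupta that the
stochastic holonomies of planar $U(N)$ Yang-Mills theory converge to the free
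holonomies as $N\to\infty$. Parallel transport along an arc is approximated by
a polynomial in the white noise, with an error that is the same for every
$N\leq\infty$, and the theorem follows by induction on the number of arcs.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

In this paper we derive the large-$N$ limit of quantum Yang-Mills theory on
$\mbr^2$ from Gaussian integration by parts, the It\^o isometry, and the
Cauchy-Schwarz inequality. In radial gauge, the holonomies of the $U(N)$ theory
are obtained by solving stochastic differential equations driven by a matrix
white noise, as in Gross, King and Sengupta \cite{GKS} and Driver \cite{Dr}.
Anshelevich and Sengupta \cite{AS} solved the same equations with a free white
noise. Their main result \cite[Theorem 6.1]{AS} says that the matrix holonomies
converge jointly in distribution to the free ones. We prove it here as
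Theorem~\ref{T:main}. The hypothesis in \cite{AS} that the loops have finitely
many intersections is not needed, and we obtain convergence of the normalized
traces themselves in $L^1$.

The study of the limit goes back to 't~Hooft \cite{tH}, and its mathematical
study on the plane to Singer \cite{Si} and Xu \cite{Xu}. The proof in \cite{AS}
places the loops in a grid and decomposes them into lassos. It shows that the
free lasso holonomies are freely independent, and then appeals to the
independence of the matrix lasso holonomies, the large-$N$ limit of the heat
kernel on $U(N)$ (see Biane \cite{Bi}), and the asymptotic freeness of
independent unitarily invariant matrices. The other approaches we know start
from the law of the holonomies on a graph. L\'evy \cite{Le} uses lasso bases and
estimates for words in independent Brownian motions; see also C\'ebron,
Dahlqvist and Gabriel \cite{CDG}. Hall \cite{Ha} reduces to simple loops by the
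Makeenko-Migdal equation, and Park, Pfeffer, Sheffield and Yu \cite{PPSY} expand
words in lassos as sums over surfaces. These works also contain much that is
outside our scope, such as L\'evy's rate of convergence and his extension to
rectifiable loops.

Our proof uses no graph, no lassos, no heat kernel, and no independence or
freeness of holonomies. It rests on one identity: if the cone under an arc has
area $a$, then the squared $L^2$ distance from the parallel transport to its
$m$-step Euler approximation is
\[
1-e^{-a}(1+a/m)^m,
\]
for every finite $N$ and in the free theory alike. The Euler approximation is a
polynomial in the noise. We replace the arcs of a loop by polynomials one after
another, and since the factors not yet replaced are unitary, an $L^2$ estimate
is all that each step requires. What remains is the convergence of moments of
Gaussian matrices, whose short proof we include.

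Neither that Gaussian result nor the use of Euler schemes is new. The former is
due to Voiculescu \cite{Vo91} and was applied to the Yang-Mills noise by
Sengupta \cite{Se}. Wei and Yin \cite{WY}, following Guionnet and Shlyakhtenko
\cite{GS}, compare hermitian matrix diffusions with free ones through Euler
schemes in operator norm. Driver et al.\ \cite{DHH} estimate Euler products for
matrix and free multiplicative Brownian motions, with matrix constants that
depend on $N$. Approximation by trace polynomials in the normalized $2$-norm,
for all large $N$ at once, is used systematically by Jekel \cite{Je}. Our
contribution is the observation that the identity above, applied one arc at a
time, removes the need for any planar geometry.

\section{Matrix and Free Parallel Transport}\label{s:setup}

In this section we recall the definitions of \cite{AS}, in a notation that
treats the free theory as the case $N=\infty$. Let $H$ be the real Hilbert space
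$L^2(\mbr^2)$.

For finite $N$, the noise is a centered, jointly Gaussian family of hermitian
$N\times N$ matrices $b_{N,f}$, linear in $f\in H$, with
\begin{equation}\label{E:cov}
\mbe\bigl[(b_{N,f})_{pq}\,(b_{N,g})_{rs}\bigr]
=\frac1N\la f,g\ra\,\delta_{ps}\delta_{qr}.
\end{equation}
We write $\tr_N$ for the normalized trace and put $\tau_N=\mbe\tr_N$.

For $N=\infty$, the noise acts on the full Fock space
$\mcf(H)=\bigoplus_{n\geq0}H_{\mbc}^{\otimes n}$, with vacuum vector $\Omega$,
by
\[
b_{\infty,f}=\ell_f+\ell_f^*,\qquad \ell_f\,\xi=f\otimes\xi .
\]
The state $\tau(X)=\la X\Omega,\Omega\ra$ is a faithful trace on the unital
$C^*$-algebra generated by these operators \cite[Section 2.6]{VDN}. We put
$\tr_\infty=\tau_\infty=\tau$, and ignore the symbol $\mbe$ when $N=\infty$.

For every $N\leq\infty$ let $\la X,Y\ra=\tau_N(Y^*X)$ and
$\norm{X}=\la X,X\ra^{1/2}$. Since $\tau_N$ is a trace, $\norm{X^*}=\norm{X}$.
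The Cauchy-Schwarz inequality, applied to $\tr_N$ and then to $\mbe$, gives
\begin{equation}\label{E:CS}
\mbe\,\bigl|\tr_N(XYU)\bigr|\leq\norm{X}\,\norm{Y}
\qquad\text{whenever $U$ is unitary.}
\end{equation}
No independence among $X$, $Y$, $U$ is required here.

A {\em cross radial arc} is a path $c:[T_0,T_1]\to\mbc:t\mapsto r_c(t)e^{it}$
with $r_c\geq0$ continuous. It sweeps out the increasing family of cones
\[
S_c(t)=\{re^{i\theta}: T_0\leq\theta\leq t,\ 0\leq r\leq r_c(\theta)\},
\]
whose area $A(t)$ is continuous in $t$ and vanishes at $T_0$. Let $M(t)$ be
$b_{N,f}$ with $f$ the indicator of $S_c(t)$. This is a hermitian Brownian
motion, or for $N=\infty$ a free Brownian motion, run with the clock $A$; in
both cases $(dM)^2=dA$. The equation of parallel transport is
\begin{equation}\label{E:sde}
dh=i\,dM\,h-\tfrac12\,h\,dA,\qquad h(T_0)=I.
\end{equation}
It has a unique continuous adapted solution, the stochastic integral being the
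$\norm{\cdot}$-limit of left-endpoint Riemann sums (for $N=\infty$ see
\cite{KS,Bi,BS}). The solution is unitary. Indeed, the It\^o product rule gives
\[
d(h^*h)=h^*\bigl(-i\,dM+i\,dM-dA+(dM)^2\bigr)h=0,
\]
so $h^*h=I$, and then $I-hh^*$ is a projection of trace $0$. We set
$h_{N,c}=h(T_1)$.

\begin{definition}\label{D:hol}
For the reverse of a cross radial arc $c$ put $h_{N,c^{-1}}=h_{N,c}^*$, and for
a segment $c$ of a ray from the origin put $h_{N,c}=I$. A {\em basic path} is a
finite composite $c=c_k\cdots c_1$ of cross radial arcs, their reverses, and
radial segments. Its parallel transport, or {\em holonomy} if $c$ is a loop, is
\[
h_{N,c}=h_{N,c_k}\cdots h_{N,c_1}.
\]
The free parallel transport $h_{\infty,c}$ is also denoted by $u_c$.
\end{definition}

We put no restriction on the way the pieces of basic paths meet one another.

\section{Polynomials in the Noise}\label{s:poly}

By a {\em monomial} we mean a word $b_{f_1}\cdots b_{f_d}$, of degree $d\geq0$,
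in self-adjoint symbols $b_f$ with $f\in H$. A {\em polynomial} $P$ is a complex
linear combination of monomials, and $P_N$ is the result of substituting
$b_{N,f}$ for each $b_f$.

The following lemma is Voiculescu's \cite{Vo91}. We give the usual
Schwinger-Dyson argument; the commutator used in its first step comes from the
dual systems of \cite{Vo98}.

\begin{lemma}\label{L:gauss}
For every polynomial $P$, the random variable $\tr_N(P_N)$ converges to
$\tau(P_\infty)$ in $L^2$ as $N\to\infty$. In particular,
$\norm{P_N}\to\norm{P_\infty}$.
\end{lemma}

\begin{proof}
For a monomial $W$, the symbol $\sum_{W=Xb_gY}$ denotes the sum over all ways of
singling out one letter of $W$.

Let $\rho_f$ be the adjoint of the operator $\xi\mapsto\xi\otimes f$ on
$\mcf(H)$, and let $\Pi$ be the projection onto $\mbc\Omega$. Evaluating on
elementary tensors shows that $[\rho_f,\ell_g]=\la f,g\ra\Pi$ and
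$[\rho_f,\ell_g^*]=0$. Since $\rho_f\Omega=0$ and
$\rho_f^*\Omega=f=b_{\infty,f}\Omega$, we get
\begin{equation}\label{E:SDfree}
\tau(b_{\infty,f}W_\infty)=\la[\rho_f,W_\infty]\Omega,\Omega\ra
=\sum_{W=Xb_gY}\la f,g\ra\,\tau(X_\infty)\,\tau(Y_\infty).
\end{equation}

For finite $N$, abbreviate $\tr_N(W_N)$ to $t(W)$. Centered jointly Gaussian
variables satisfy
$\mbe[\xi\eta_1\cdots\eta_d]=\sum_j\mbe[\xi\eta_j]\,\mbe[\prod_{l\neq j}\eta_l]$.
Apply this to matrix entries, with $\xi$ an entry of $b_{N,f}$, and use
\eqref{E:cov}. For monomials $W,W_1,\ldots,W_k$ the result is
\begin{equation}\label{E:SDN}
\begin{split}
&\mbe\Bigl[t(b_fW)\prod_{j}t(W_j)\Bigr]
=\sum_{W=Xb_gY}\la f,g\ra\,\mbe\Bigl[t(X)\,t(Y)\prod_j t(W_j)\Bigr]\\
&\qquad\quad+\frac1{N^2}\sum_j\sum_{W_j=Xb_gY}\la f,g\ra\,
\mbe\Bigl[t(WYX)\prod_{l\neq j}t(W_l)\Bigr].
\end{split}
\end{equation}

We claim that $\mbe\prod_j t(V_j)\to\prod_j\tau\bigl((V_j)_\infty\bigr)$ for
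every finite list of monomials $V_j$. This is clear if their total degree is
$0$. Otherwise the expectation has the form of the left side of \eqref{E:SDN}.
Each expectation on the right has smaller total degree, and by induction it
converges to the claimed limit. So the second line of \eqref{E:SDN} tends to
$0$, and \eqref{E:SDfree} identifies the limit of the first. This proves the
claim.

Lists of length one and two give $\mbe\,t(V)\to\tau(V_\infty)$ and
\[
\mbe|t(V)|^2=\mbe[t(V)\,t(V^*)]\to|\tau(V_\infty)|^2.
\]
Hence $t(V)\to\tau(V_\infty)$ in $L^2$, and polynomials follow by linearity. For
the last assertion, apply this to $P^*P$.
\end{proof}

\section{Euler Products}\label{s:euler}

In this section we approximate parallel transport along a single cross radial
arc $c$. Fix $N\leq\infty$, and let $M$, $A$, $h$ be as in \eqref{E:sde}.

We first record the It\^o isometry in the form we need. For finite $N$, say that
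$Y$ is {\em known at time $s$} if it is a square integrable random matrix that
is measurable with respect to $\{M(r):r\leq s\}$. For $N=\infty$, the phrase
means that $Y$ lies in the unital $C^*$-algebra generated by this set.

\begin{lemma}\label{L:ito}
Let $s\leq t$ and $\Delta=M(t)-M(s)$, and let $Y$ and $Z$ be known at time $s$.
Then
\begin{equation}\label{E:ito1}
\la\Delta Y,Z\ra=0,\qquad
\la\Delta Y,\Delta Z\ra=\bigl(A(t)-A(s)\bigr)\la Y,Z\ra .
\end{equation}
If $v$ is an adapted, $\norm{\cdot}$-continuous process and
$J=\int_s^t dM\,v$, then
\begin{equation}\label{E:ito2}
\la J,Z\ra=0,\qquad \la J,\Delta Z\ra=\int_s^t\la v(r),Z\ra\,dA(r).
\end{equation}
\end{lemma}

\begin{proof}
For finite $N$, the increment $\Delta$ is independent of $(Y,Z)$, with
$\mbe\Delta=0$ and $\mbe\Delta^2=(A(t)-A(s))I$. For $N=\infty$, we have
$\Delta=b_{\infty,f}$ with $f$ the indicator of $S_c(t)\setminus S_c(s)$. The
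vectors $Y\Omega$ and $Z\Omega$ lie in the Fock space over $L^2(S_c(s))$, and
$f$ is orthogonal to $L^2(S_c(s))$, so $\Delta Y\Omega=f\otimes Y\Omega$ and
$\Delta Z\Omega=f\otimes Z\Omega$. In both cases \eqref{E:ito1} follows.

For \eqref{E:ito2}, replace $J$ by a Riemann sum $\sum_j\Delta_jv(r_j)$, where
$\Delta_j=M(r_{j+1})-M(r_j)$, and write $\Delta Z=\sum_k\Delta_kZ$. By
\eqref{E:ito1}, the term $\Delta_jv(r_j)$ is orthogonal to $Z$ and to
$\Delta_kZ$ for $k\neq j$, while its inner product with $\Delta_jZ$ is
$(A(r_{j+1})-A(r_j))\la v(r_j),Z\ra$. Sum over $j$ and let the mesh tend to $0$.
\end{proof}

Let $a=A(T_1)$ and $m\geq1$. Cut the cone into $m$ sectors of equal area: choose
$T_0=t_0\leq\cdots\leq t_m=T_1$ with $A(t_k)=ka/m$, and let $f_k$ be the
indicator of $S_c(t_k)\setminus S_c(t_{k-1})$. The {\em Euler product} is the
polynomial
\[
Q=e^{-a/2}\,(1+ib_{f_m})\cdots(1+ib_{f_1}).
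\]
It depends on $c$ and $m$, but not on $N$.

\begin{prop}\label{P:euler}
For every $N\leq\infty$,
\begin{equation}\label{E:euler}
\norm{h_{N,c}-Q_N}^2=1-e^{-a}\Bigl(1+\frac am\Bigr)^m .
\end{equation}
\end{prop}

\begin{proof}
The process $v(t)=e^{A(t)/2}h(t)$ satisfies $dv=i\,dM\,v$. Put
\[
\Delta_k=M(t_k)-M(t_{k-1})=b_{N,f_k},\qquad
R_k=(I+i\Delta_k)\cdots(I+i\Delta_1),
\]
with $R_0=I$. Then $R_k$ is known at time $t_k$, and \eqref{E:ito1} gives
\[
\norm{R_k}^2=(1+a/m)\,\norm{R_{k-1}}^2 .
\]
By the first identity in \eqref{E:ito2}, $\la v(r),R_{k-1}\ra$ is constant for
$r\geq t_{k-1}$. With $J=\int_{t_{k-1}}^{t_k}dM\,v$, Lemma~\ref{L:ito} therefore
gives
\begin{align*}
\la v(t_k),R_k\ra
&=\la v(t_{k-1})+iJ,\ R_{k-1}+i\Delta_kR_{k-1}\ra\\
&=\la v(t_{k-1}),R_{k-1}\ra+\int_{t_{k-1}}^{t_k}\la v(r),R_{k-1}\ra\,dA(r)\\
&=(1+a/m)\,\la v(t_{k-1}),R_{k-1}\ra .
\end{align*}
Thus $\la v(T_1),R_m\ra=\norm{R_m}^2=(1+a/m)^m$. Also $\norm{v(T_1)}^2=e^a$,
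because $h$ is unitary. Hence $\norm{v(T_1)-R_m}^2=e^a-(1+a/m)^m$, and
multiplying by $e^{-a}$ gives \eqref{E:euler}.
\end{proof}

\section{The Large-$N$ Limit of Holonomies}\label{s:limit}

We now prove the convergence theorem. The induction works because we allow an
arbitrary polynomial in front of the product of parallel transports.

\begin{prop}\label{P:ind}
Let $P$ be a polynomial, and let each of $e_1,\ldots,e_n$ be a cross radial arc
or the reverse of one. Then, as $N\to\infty$,
\begin{equation}\label{E:ind}
\mbe\,\bigl|\tr_N(P_N\,h_{N,e_1}\cdots h_{N,e_n})
-\tau(P_\infty\,u_{e_1}\cdots u_{e_n})\bigr|\to0 .
\end{equation}
\end{prop}

\begin{proof}
We use induction on $n$, for all $P$ at once. The case $n=0$ is
Lemma~\ref{L:gauss}. Let $n\geq1$ and $\varepsilon>0$. The right side of
\eqref{E:euler} tends to $0$ as $m\to\infty$, so there is a polynomial $Q$ with
\[
\norm{h_{N,e_1}-Q_N}\leq\varepsilon\qquad\text{for all $N\leq\infty$;}
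\]
for a reversed arc, take the adjoint of an Euler product. Since
$U_N=h_{N,e_2}\cdots h_{N,e_n}$ is unitary, \eqref{E:CS} gives
\[
\mbe\,\bigl|\tr_N(P_N\,h_{N,e_1}U_N)-\tr_N(P_NQ_NU_N)\bigr|
\leq\varepsilon\,\norm{P_N}
\]
for all $N\leq\infty$. The induction hypothesis, applied to the polynomial $PQ$,
says that $\tr_N(P_NQ_NU_N)\to\tau(P_\infty Q_\infty U_\infty)$ in $L^1$. As
$\norm{P_N}\to\norm{P_\infty}$, the upper limit of the left side of
\eqref{E:ind} is at most $2\varepsilon\norm{P_\infty}$. Finally let
$\varepsilon\to0$.
\end{proof}

\begin{theorem}\label{T:main}
Let $c_1,\ldots,c_n$ be any basic paths, for example basic loops based at the
origin. Then
\[
(h_{N,c_1},h_{N,c_1}^*,\ldots,h_{N,c_n},h_{N,c_n}^*)\to
(u_{c_1},u_{c_1}^*,\ldots,u_{c_n},u_{c_n}^*)
\]
in distribution as $N\to\infty$. That is, if $w_N$ is a fixed word in the
variables on the left and $w_\infty$ is the same word in those on the right,
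then $\tau_N(w_N)\to\tau(w_\infty)$. Moreover,
\[
\mbe\,\bigl|\tr_N(w_N)-\tau(w_\infty)\bigr|\to0 .
\]
\end{theorem}

\begin{proof}
By Definition~\ref{D:hol}, there is a single list $e_1,\ldots,e_k$ of cross
radial arcs and reversed arcs such that $w_N=h_{N,e_1}\cdots h_{N,e_k}$ for all
$N\leq\infty$. Apply Proposition~\ref{P:ind} with $P=1$.
\end{proof}

This completes the proof of \cite[Theorem 6.1]{AS}. If the $c_j$ are initial
pieces of one arc, Theorem~\ref{T:main} is the convergence of Brownian motion on
$U(N)$ to free unitary Brownian motion, due to Biane \cite{Bi}. That result is
thus a special case of the argument and not one of its ingredients.

We close with the two consequences drawn in \cite[Theorems 6.2 and 6.3]{AS}. As
there, they need the following facts from the finite-$N$ theory, which were not
used above (see \cite{GKS,Dr}, and \cite[Section 5]{AS} for this formulation).
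Call $c$ a {\em lasso of area $a$} if it runs radially from the origin to a
basic simple closed curve enclosing area $a$, goes once around that curve, and
returns along the same segment. For such $c$, the law of $h_{N,c}$ is the heat
kernel measure on $U(N)$ at time $a/N$, as it is for a cross radial arc whose
cone has area $a$. Furthermore, basic simple loops based at the origin that lie
in a finite graph and have disjoint interiors have independent holonomies.

\begin{cor}\label{C:simple}
If $c$ is a lasso of area $a$, then $u_c$ has the distribution of free unitary
Brownian motion at time $a$, that is, the multiplicative semicircular
distribution with parameter $a$. If $c_1,\ldots,c_n$ are simple loops with
disjoint interiors as above, then $u_{c_1},\ldots,u_{c_n}$ are freely
independent.
\end{cor}

\begin{proof}
In the first case put $n=1$ and $c_1=c$. Let $a_j$ be the area enclosed by
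$c_j$. Choose circular arcs $e_j$ centered at the origin, over disjoint
intervals of angles, whose cones have areas $a_j$. For each finite $N$ the
tuples $(h_{N,c_j})$ and $(h_{N,e_j})$ have the same law. By
Theorem~\ref{T:main}, the tuples $(u_{c_j})$ and $(u_{e_j})$ have the same joint
$*$-distribution. By \eqref{E:sde}, $u_{e_j}$ is a free unitary Brownian motion
at time $a_j$. The $u_{e_j}$ are freely independent, because the noise over
mutually orthogonal subspaces of $H$ generates freely independent
$C^*$-algebras \cite[Section 2.6]{VDN}.
\end{proof}

\end{document}
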